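\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{sectsty}
\allsectionsfont{\normalfont\scshape\centering}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Wc}{\mathcal W}
\newcommand{\af}{\mathfrak a}
\newcommand{\hf}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\mf}{\mathfrak m}
\newcommand{\kb}{\overline k}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\large\textbf{#1}}\par\medskip}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
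\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}

\title{\Large $S$-UNITS AND TRANSLATES OF SINGULAR MODULI\\ OF DRINFELD MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be any prime power and $S$ a finite set of places of $\fq(t)$. Let $J$ be a singular modulus of rank 2 Drinfeld $\fq[t]$-modules, of degree $n$. We prove that, apart from finitely many $J$, the difference $J-\alpha$ is not an $S$-unit for any $\alpha$ of degree at most $c_q\,n/\log n$. The height of $\alpha$ is arbitrary, and the range of degrees is optimal up to the logarithmic factor. We also prove that only finitely many pairs of singular moduli differ by an $S$-unit. Both results are effective.
\end{abstract}

\tableofcontents

\section{Introduction}

The $j$-invariants of elliptic curves with complex multiplication are algebraic integers called \textit{singular moduli}. Answering a question of Masser, Habegger \cite{hab} showed:

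\begin{thm}
The set of singular moduli which are units is finite.
\end{thm}

Bilu, Habegger and K\"uhne \cite{bhk} then showed that this set is empty, and Li \cite{li} that no difference of two singular moduli is a unit. For a fixed singular modulus $j_0$ and a finite set of primes $S$, Herrero, Menares and Rivera-Letelier \cite{hmr} proved that $j-j_0$ is an $S$-unit for only finitely many singular moduli $j$.

This paper concerns function fields. Let $A=\fq[t]$ and $k=\fq(t)$. From now on a \textit{singular modulus} is the $j$-invariant of a rank 2 Drinfeld $A$-module over $\kb$ with complex multiplication (CM). Ran \cite{ran} obtained the analogue of Habegger's theorem for odd $q>5$. Angl\`es, Armana, Bosser and Pazuki \cite{aabp} proved it effectively for all $q$. Baker, Pazuki and P\'erez-Pi\~na \cite{bpp} extended it to $S_0$-units, where $S_0$ is the set of primes of even degree. They record the case of an arbitrary finite set of places as open.

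Let $S$ be a finite set of places of $k$ containing $\infty$. We say that $x\in\kb^\times$ \textit{has no zero outside $S$} if $1/x$ is integral at all places not above $S$. Every $S$-unit has this property. Our main theorem is:

\begin{thm}\label{main}
For every prime power $q$ there is a constant $c_q>0$ with the following property. For every $S$ there is an effectively computable $n_0(q,S)$ such that, if $J$ is a singular modulus of degree $n=[k(J):k]\ge n_0$ and $\alpha\in\kb$ satisfies
$$[k(\alpha):k]\le c_q\,\frac{n}{\log n},$$
then $J-\alpha$ has a zero outside $S$. In particular $J-\alpha$ is not an $S$-unit.
\end{thm}

There are only finitely many singular moduli of degree less than $n_0$. So the case $\alpha=0$ shows that only finitely many singular moduli are $S$-units. The theorem allows any $\alpha$, with or without CM, and its exceptional set does not depend on $\alpha$. The example $\alpha=J+1$ shows that the bound cannot be raised to $n$. We expect that the factor $\log n$ can be removed, but we have not been able to prove this.

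When $\alpha$ is itself a singular modulus, no condition on its degree is needed.

\begin{thm}\label{diff}
For every $q$ and $S$, only finitely many pairs of singular moduli differ by an $S$-unit. Their degrees are effectively bounded.
\end{thm}

As in \cite{hab,ran,aabp}, we compare two estimates for a height. Let $h_S(x)$ be the part of the Weil height $h(x)$ contributed by the zeros of $x$ above $S$ (see Section 2). If $x$ has no zero outside $S$, then $h_S(x)=h(x)$. Both theorems therefore follow from the next one.

\begin{thm}\label{quant}
There is $c=c(q)>0$ such that, for every $S$ and every $0<\varepsilon<1$, there is an effectively computable $n_0(q,S,\varepsilon)$ with the following property. Let $J$ be a singular modulus of degree $n\ge n_0$ and let $\alpha\in\kb\setminus\{J\}$. Assume that $[k(\alpha):k]\le c\,\varepsilon n/\log n$, or that $\alpha$ is a singular modulus. Then
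$$h_S(J-\alpha)<\varepsilon\,h(J-\alpha).$$
\end{thm}

Two difficulties arise. First, $J$ may have very few conjugates over $k(\alpha)$, so the equidistribution of full Galois orbits is of no help. We show instead that for any two singular moduli with the same CM field, few conjugates of the \textit{pair} lie near the diagonal. This is a version of Linnik's basic lemma (cf.\ \cite{elmv}), and it uses quaternion orders in the manner of Gross--Zagier \cite{gz} and Dorman \cite{dor}. Second, a single conjugate of $J$ might be extremely close to $\alpha$. We exclude this by an approximation inequality which is linear in $h(\alpha)$ and in $\log n$. Its proof applies Mahler's method to Anderson's $t$-motives \cite{and}. The use of Frobenius difference equations in transcendence goes back to Denis \cite{den} and to Anderson, Brownawell and Papanikolas \cite{abp}.

The plan is as follows.
\begin{itemize}
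\item Section 2 collects facts on CM, class numbers and the $j$-function.
\item Section 3 estimates the heights of singular moduli and of their differences.
\item Section 4 counts close pairs of singular moduli.
\item Section 5 proves the approximation inequality.
\item Section 6 bounds $h_S(J-\alpha)$ and proves the theorems above.
\item The appendix proves the lemmas on reduction that are used in Section 4.
\end{itemize}

\section{Drinfeld $A$-modules with complex multiplication}

We write $\log$ for the logarithm to base $q$. Implied constants are effective and depend only on $q$ and on their subscripts. For a place $v$ of $k$, let $\C_v$ be the completed algebraic closure of $k_v$, with $|x|_v=q^{-\deg(v)v(x)}$ on $k$. We fix embeddings $\kb\subset\C_v$ and put $|\cdot|=|\cdot|_\infty$. Give $G=\Aut(\kb/k)$ its Haar probability measure. For $x\in\kb^\times$ set
$$h_v(x)=\int_G\log^+|\sigma x|_v^{-1}\,d\sigma,\qquad h_S(x)=\sum_{v\in S}h_v(x).$$
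The Weil height is $h(x)=\sum_vh_v(x)=\sum_vh_v(1/x)$.

\head{Lattices and orders}

A rank 2 lattice $\Lambda\subset\C_\infty$ has a \textit{reduced basis} $\lambda_1,\lambda_2$. This means that $\lambda_2/\lambda_1$ lies in
$$\Fc=\{z:|z|=|z|_{\rm i}\ge1\},\qquad |z|_{\rm i}=\inf_{x\in k_\infty}|z-x|.$$
Then $\lambda_1$ is a shortest nonzero vector. Put $D(\Lambda)=|\lambda_1\lambda_2|$ and $Z(\Lambda)=|\lambda_2/\lambda_1|$. We have $D(\Lambda')=[\Lambda:\Lambda']D(\Lambda)$ for a sublattice $\Lambda'$, and $|\lambda\lambda'|\ge D(\Lambda)$ for independent $\lambda,\lambda'\in\Lambda$. Hence, for a primitive $\lambda\in\Lambda$,
\begin{equation}\label{short}
Z(\Lambda)=D(\Lambda)/|\lambda|^2\ \text{ if $\lambda$ is shortest},\qquad Z(\Lambda)\le|\lambda|^2/D(\Lambda)\ \text{ otherwise}.
\end{equation}

Let $K/k$ be an imaginary quadratic extension, possibly inseparable, of genus $g_K$. Let $\Oc=A+f\Oc_K$ be an order. We call $X(\Oc)=D(\Oc)$ the \textit{size} of $\Oc$, and of any singular modulus with CM by $\Oc$. Thus $\Oc=A+Ay$ with $|y|=X(\Oc)$, and elements of $\Oc$ of smaller absolute value lie in $A$. There are finitely many orders of bounded size. We have $X(\Oc)=|f|X(\Oc_K)$, and $X(\Oc_K)\asymp q^{g_K}$ by Riemann--Roch. For odd $q$, the number $X(\Oc)^2$ is the absolute value of the discriminant.

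We use the main theorem of CM in the following form (\cite{hay}, \cite[\S4]{gek83}; see also \cite[\S2.2]{aabp}). The lattices in $K$ with multiplier ring $\Oc$ are the $x\Oc$, with $x$ a finite id\`ele. Their $j$-invariants are integral over $A$. Each generates over $K$ the ring class field of $\Oc$, which is abelian with group $\Pic(\Oc)$ and has conductor dividing $f$. The Artin symbol of $x$ sends $j(\af)$ to $j(x^{-1}\af)$ for every lattice $\af\subset K$. An element of $G$ which is nontrivial on $K$ acts on $\Pic(\Oc)$ by inversion. We also have the class number formula
\begin{equation}\label{cnf}
\#\Pic(\Oc)\asymp\#\Pic(\Oc_K)\,[\widehat\Oc_K^\times:\widehat\Oc^\times],\qquad
[\widehat\Oc_K^\times:\widehat\Oc^\times]=|f|\prod_{\ell\mid f}\Big(1-\frac{\chi(\ell)}{|\ell|}\Big),
\end{equation}
where $\chi(\ell)\in\{0,\pm1\}$. The letter $\ell$ always denotes a monic prime of $A$.

For a finite set $\Sigma$ of primes of $A$ put
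$$W(\Sigma)=\frac{X(\Oc_K)}{\#\Pic(\Oc_K)}\prod_{\ell\in\Sigma}\ \prod_{\lf\mid\ell}\Big(1-\frac1{N\lf}\Big)^{-1},$$
where $\lf$ runs over primes of $\Oc_K$. Let $\Sigma_r$ be the set of primes of degree at most $r$.

\begin{lem}\label{mertens}
If $r\ge1$ and $q^{r/2}\ge g_K+1$, then $W(\Sigma_r)\asymp r$. A singular modulus of size $X$ with CM by $\Oc$ has degree $n\asymp\#\Pic(\Oc)=X^{1+o(1)}$.
\end{lem}

\begin{proof}
For $K=\F_{q^2}(t)$ the first claim follows from the prime number theorem in $A$. Otherwise let $N_i$ be the number of $\F_{q^i}$-points on the curve of $K$, and $h_K\asymp\#\Pic(\Oc_K)$ its divisor class number. The residue of the zeta function gives
$$\sum_{i\ge1}\frac{N_i-q^i}{iq^i}=\ln\frac{h_Kq^{-g_K}}{1-q^{-1}}.$$
By Weil's bound $|N_i-q^i-1|\le2g_Kq^{i/2}$, the terms with $i>r$ contribute $O(1)$. Both $\sum_{i\le r}N_i/(iq^i)$ and the natural logarithm of the product in $W(\Sigma_r)$ equal $\sum_{N\lf\le q^r}1/N\lf+O(1)$. This proves the first claim. The product lies between $1$ and $O(r^2)$, so the second claim follows from \eqref{cnf} on taking $r\asymp\log(g_K+2)$.
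\end{proof}

\begin{lem}\label{hom}
Let $\af_1,\af_2\subset K$ be lattices with multiplier rings $\Oc_1,\Oc_2$, and put $\Oc=\Oc_1\cap\Oc_2$. Let $x_1,x_2$ be a reduced basis of $\hf=\{x\in K:x\af_1\subset\af_2\}$. Then
$$[\af_2:x_1\af_1]\,[\af_2:x_2\af_1]\le X(\Oc)^2,$$
and the pair $(j(\af_1),j(\af_2))$ has $\gg\#\Pic(\Oc)$ conjugates over $K$.
\end{lem}

\begin{proof}
The left side is the square of $D(\hf)D(\af_1)/D(\af_2)$. This does not change when either $\af_i$ is multiplied by an id\`ele, so we may take $\af_i=\Oc_i$, of conductor $f_i$. Then $\hf_\ell$ contains $\Oc_{2,\ell}$ if $\Oc_{1,\ell}\subset\Oc_{2,\ell}$, and contains $(f_2/f_1)\Oc_{1,\ell}$ otherwise. Hence $D(\hf)|f_1/f_2|\le|\mathrm{lcm}(f_1,f_2)|X(\Oc_K)=X(\Oc)$.

A class in the kernel of $\Pic(\Oc)\to\Pic(\Oc_1)\times\Pic(\Oc_2)$ is represented by $u_1=\zeta u_2$ with $u_i\in\widehat\Oc_i^\times$ and $\zeta\in\Oc_K^\times$. It is determined by $\zeta$, so the kernel has order less than $q^2$.
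\end{proof}

\head{The $j$-function}

Let $\Lambda$ be a CM lattice. By Brown \cite[Theorem 2.8.2]{bro} and Hsia--Yu \cite[Theorem 5.2, Proposition 5.3]{hy} (see \cite[\S2.3]{aabp}), we have $\log|j(\Lambda)|\le q$ if $Z(\Lambda)=1$, and otherwise, for an integer $i\ge1$,
\begin{equation}\label{brown}
\log|j(\Lambda)|=\begin{cases}\frac{q+1}2q^i&\text{if }Z(\Lambda)=q^{i-1/2},\\ q^{i+1}&\text{if }Z(\Lambda)=q^i.\end{cases}
\end{equation}
In particular $Z(\Lambda')<Z(\Lambda)$ implies $|j(\Lambda')|<|j(\Lambda)|$ for CM lattices. The zeros of $j$ in $\Fc$ are the points of $\F_{q^2}\setminus\fq$, each of order $q+1$, and $j$ has a simple pole at the cusp \cite{gek88}.

\begin{lem}\label{arch}
Let $z_1,z_2\in\Fc$ be CM points with $|j(z_1)-j(z_2)|\le\eta\le1$. After replacing $z_2$ by a $\mathrm{GL}_2(A)$-equivalent point, we have $|z_1-z_2|\ll\eta^{1/q^3}$.
\end{lem}

\begin{proof}
By \eqref{brown}, $|z_1|=|z_2|$. If an analytic function on a disc has a simple zero at the centre and no other zero, then its linear term dominates, so it multiplies all distances by a constant.

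Suppose $|z_1|>1$. Let $e(z)=z\prod_{0\ne a\in A}(1-z/a)$. The parameter $e(z)^{1-q}$ at the cusp maps $\{|z|_{\rm i}>1\}$ onto a punctured disc, and $1/j$ is a function of the above kind on the full disc. Therefore
$$|j(z_1)-j(z_2)|\asymp|e(z_1)^{q-1}-e(z_2)^{q-1}|=\prod_{\zeta\in\fq^\times}|e(z_1-\zeta z_2)|.$$
We conclude because $|e(z)|\ge\min_{a\in A}|z-a|$.

Suppose $|z_1|=1$. The function $w(z)=(1+(z^q-z)^{q-1})^{q+1}/(z^q-z)^{q^2-q}$ identifies the quotient of $\{z\in\Fc:|z|=1\}$ by $\mathrm{PGL}_2(\fq)$ with the closed unit disc. As a function of $w$, the $j$-function is again of the above kind. So
$$|j(z_1)-j(z_2)|\asymp|w(z_1)-w(z_2)|=\prod_{\gamma\in\mathrm{PGL}_2(\fq)}|z_1-\gamma z_2|,$$
and there are fewer than $q^3$ factors.
\end{proof}

\section{Heights}

Lower bounds for $h(J)$ are proved in \cite{ran,aabp}. We need one for differences, where cancellation at the cusp has to be excluded.

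\begin{prop}\label{height}
\begin{enumerate}
\item A singular modulus $J$ of size $X=q^g$ satisfies $h(J)\ll g+1$.
\item Let $J_1\ne J_2$ be singular moduli with the same CM field, and let $X=q^g$ be the larger of their sizes. If $g$ is large in terms of $q$, then $h(J_1-J_2)\gg g$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Oc\subset\Oc_1$ be orders, and let $\Sigma$ be a finite set containing the prime factors of the conductor $f$ of $\Oc$. Let $\mu$ be the additive Haar probability measure on $\prod_{\ell\in\Sigma}\Oc_{1,\ell}$. Almost every element $x$ of this ring defines an id\`ele, with components $1$ outside $\Sigma$. Put $\nu(x)=[\Oc_1:x\Oc_1]$ and $U=\prod_{\ell\in\Sigma}\Oc_\ell^\times$. Then $\mu(xU)=\mu(U)/\nu(x)$, and \eqref{cnf} gives
\begin{equation}\label{mass}
\frac{X(\Oc_1)}{\mu(U)\,\#\Pic(\Oc)}\asymp W(\Sigma).
\end{equation}

(1) Let $\Oc=\Oc_1$ be the order of $J$, and take $\Sigma=\Sigma_r$ with $g\le r\ll g+1$ as in Lemma \ref{mertens}. Each ideal class contains a lattice $\Lambda=x^{-1}\Oc$ with shortest vector $1$. Here $\nu(x)=X/Z(\Lambda)\le X$, so $x$ can be taken to be $1$ outside $\Sigma$. Different classes give disjoint cosets $xU$, whence $\sum_\Lambda Z(\Lambda)\le X/\mu(U)$. Since $J$ is integral, \eqref{brown} and \eqref{mass} give $h(J)\ll W(\Sigma)\ll g+1$.

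(2) Let $\Oc_i$ be the order of $J_i$, with $X(\Oc_1)=X$, and put $\Oc=\Oc_1\cap\Oc_2$. If $J_1$ has a conjugate $J_1'\ne J_1$ over $K(J_2)$, then $h(J_1-J_1')\le2h(J_1-J_2)$. In that case we replace $J_2$ by $J_1'$, so that $\Oc=\Oc_1$. Otherwise $\#\Pic(\Oc)\ll\#\Pic(\Oc_2)$ by Lemma \ref{hom}. By Lemma \ref{mertens} we may thus assume $X(\Oc)\le X^{3/2}$.

After conjugation, $J_1=j(\Oc_1)$ and $J_2=j(\af)$. Scale $\af$ so that $1$ is a shortest vector of $\{x:x\Oc_1\subset\af\}$. Then $\af/\Oc_1\cong A/N$ is cyclic, and $1<|N|\le X^{3/2}$ by Lemma \ref{hom}. Let $r=\lfloor g/300\rfloor$ and $\Sigma=\Sigma_r\cup\{\ell:\ell\mid Nf\}$.

For $x$ as above put $\Lambda_1=x^{-1}\Oc_1$ and $\Lambda_2=x^{-1}\af$. Write $1=b\lambda$ and $\lambda=a\lambda'$, where $a,b\in A$ are monic, $\lambda$ is primitive in $\Lambda_1$, and $\lambda'$ is primitive in $\Lambda_2$. Then $a\mid N$. Call $x$ \textit{good} if
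$$\nu(x)<X^{1/4}\qquad\text{and}\qquad|a|^2<|N|.$$

We claim that the good $x$ have measure at least $1/6$. The norm form on $\Oc_{1,\ell}$ is monic quadratic in the first coordinate. So it is divisible by $\ell^i$ with probability at most $2|\ell|^{-\lceil i/2\rceil}$. Hence
$$\int\log\nu\,d\mu\le8\sum_{\ell\in\Sigma}\frac{\deg\ell}{|\ell|}\le8r+o(1),$$
and by Markov's inequality the first condition fails with probability less than $1/6$. A prime $\ell\mid N$ divides $a$ exactly when the primitive part of $x_\ell$ lies in $\ell\af_\ell$. This singles out one of the $|\ell|+1\ge3$ lines of $\Oc_1/\ell\Oc_1$. So $\int\deg a\,d\mu\le\frac13\deg N$, and the second condition fails with probability at most $2/3$. The claim follows.

Let $x$ be good. By \eqref{short}, $\lambda$ is shortest in $\Lambda_1$ and
$$Z(\Lambda_1)=|b|^2X/\nu(x)>X^{3/4}\ge|N|^{1/2}.$$
Also $D(\Lambda_2)/|\lambda'|^2=Z(\Lambda_1)|a|^2/|N|$. Both alternatives in \eqref{short} now give $Z(\Lambda_2)<Z(\Lambda_1)$. By \eqref{brown},
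$$\log|j(\Lambda_1)-j(\Lambda_2)|\gg Z(\Lambda_1).$$
The shortest vector of $\Lambda_1$ is unique up to $\fq^\times$. So $xU$ is determined by $b$ and by the class of $x$ in $\Pic(\Oc)$. The good $x$ in one class therefore have measure at most
$$\sum_b\frac{\mu(U)Z(\Lambda_1)}{|b|^2X}\le\frac{2\mu(U)Z(\Lambda_1)}X.$$
Thus the sum of $Z(\Lambda_1)$ over the classes containing a good $x$ is at least $X/(12\mu(U))$. Averaging over the conjugates of $J_1-J_2$ and using \eqref{mass}, we get $h(J_1-J_2)\gg W(\Sigma)\ge W(\Sigma_r)\gg g$.
\end{proof}

\section{Arithmetic of close singular moduli}

Fix a place $v$ of $k$. Let $B=M_2(k)$ if $v=\infty$. Otherwise let $B$ be the quaternion algebra over $k$ ramified exactly at $v$ and $\infty$. Let $R\subset B$ be a maximal $A$-order.

Let $n_1,n_2,b\in A$ be such that $|n_1|\le|n_2|$ and $T^2-bT+n_1n_2$ is irreducible over $k_\infty$. Put $Y=|n_1n_2|^{1/2}$ and let $0<\theta\le1$. For $\gamma_1,\gamma_2\in R$ write $s_i=\trd\gamma_i$ and $\delta=\nrd(\gamma_1\gamma_2-\gamma_2\gamma_1)$. We call $(\gamma_1,\gamma_2)$ \textit{admissible} if
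$$\nrd\gamma_i=n_i,\quad\trd(\bar\gamma_1\gamma_2)=b,\quad|s_i|\le|n_i|^{1/2},\quad0<|\delta|\le Y^2,\quad|\delta|_v\le\theta^2|n_1n_2|_v.$$
Recall that $\delta\ne0$ if and only if $1,\gamma_1,\gamma_2,\gamma_1\gamma_2$ is a basis of $B$, that is, if and only if the pair generates $B$. We also have the standard identity
\begin{equation}\label{fricke}
-\delta=n_1s_2^2-bs_1s_2+n_2s_1^2+b^2-4n_1n_2.
\end{equation}

\begin{lem}\label{count}
If an admissible pair exists, then $\theta Y\ge1$. The admissible pairs form $\ll_\varepsilon\theta^{1/2}Y^{1+\varepsilon}$ orbits under conjugation by the normalizer of $R$.
\end{lem}

\begin{proof}
If $v=\infty$ then $1\le|\delta|\le\theta^2Y^2$. If $v$ is finite then $Y^{-2}\le|\delta|^{-1}\le|\delta|_v\le\theta^2$. This proves the first claim.

The traces $s_1,s_2$ determine the multiplication table of $1,\gamma_1,\gamma_2,\gamma_1\gamma_2$. By Skolem--Noether, they determine the pair up to $B^\times$-conjugacy. So the number of orbits with given traces is at most the number of maximal orders containing one such pair. We count these locally. There is only one at a ramified prime.

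Let $\ell\ne v$. Take $e=e_\ell$ maximal such that $\gamma_i=a_i+\ell^e\gamma_i'$, with $a_i\in A_\ell$ and with $\gamma_1',\gamma_2'$ in a common maximal order of $B_\ell$. Then $\ell^{4e}\mid\delta$. Let $\mathcal T$ and $\mathcal T'$ be the subtrees of the Bruhat--Tits tree formed by the lattices stable under both $\gamma_i$, and under both $\gamma_i'$, respectively.

If a vertex of $\mathcal T'$ had three neighbours in $\mathcal T'$, both $\gamma_i'$ would be scalar modulo $\ell$ there, contradicting the choice of $e$. So $\mathcal T'$ is a path. A segment of length $m$ in it makes both $\gamma_i'$ triangular modulo $\ell^m$, so $m\le v_\ell(\delta)$.

Every vertex of $\mathcal T$ is within distance $e$ of $\mathcal T'$. Indeed, write such a vertex as $A_\ell x+\ell^m\Lambda$, where $\Lambda$ is the nearest vertex of $\mathcal T'$ and $x\in\Lambda$ is primitive. If $m>e$ then $\gamma_i'x\in A_\ell x+\ell\Lambda$, so $A_\ell x+\ell\Lambda$ would be a nearer vertex of $\mathcal T'$. Hence $\#\mathcal T\le3(v_\ell(\delta)+1)|\ell|^e$, and $\#\mathcal T=1$ if $\ell\nmid\delta$.

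Put $F=\prod_{\ell\ne v}\ell^{e_\ell}$. We have shown that $|F|\le Y^{1/2}$, and that there are $\ll_\varepsilon Y^\varepsilon|F|$ orbits with the given traces. Moreover $F$ divides the conductor of the fixed order $A[\bar\gamma_1\gamma_2]$, whose size is at most $Y$. So $F$ takes $\ll_\varepsilon Y^\varepsilon$ values.

Fix $F$. Since $s_i^2\equiv4n_i\bmod F^2$, each $s_i$ lies in one of $\ll_\varepsilon Y^\varepsilon$ classes modulo $F$. Given $s_1$, identity \eqref{fricke} confines $s_2$ to two $v$-adic discs of radius $\theta|n_2|_v^{1/2}$. So the number of orbits belonging to $F$ is
$$\ll_\varepsilon Y^\varepsilon|F|\Big(1+\frac{|n_1|^{1/2}}{|F|}\Big)\Big(1+\frac{\theta|n_2|^{1/2}}{|F|}\Big)\ll Y^\varepsilon(Y^{1/2}+\theta Y)\ll\theta^{1/2}Y^{1+\varepsilon}.$$
Summing over $F$ completes the proof.
\end{proof}

\begin{prop}\label{pair}
Let $J_1\ne J_2$ be singular moduli of size at most $X=q^g$.
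\begin{enumerate}
\item We have $\log^+|J_1-J_2|_v^{-1}\ll_vg+1$.
\item If $J_1,J_2$ have the same CM field and $0<\eta\le1$, then the set of $\sigma\in G$ with $|\sigma(J_1-J_2)|_v\le\eta$ has measure $\ll_{v,\varepsilon}X^\varepsilon\eta^{1/(2q^3)}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we take $\eta=|J_1-J_2|_v$. In both parts we may assume that $\eta$ is small in terms of $q$ and $v$. Let $\Oc_i=A+Ay_i$ be the order of $J_i$, with $|y_i|\le X$.

Suppose first that both CM fields equal $K$, and write $J_i=j(\af_i)$ with $\af_i\subset K$. Since $[G:\Aut(\kb/K)]\le2$, it suffices to consider $\sigma$ fixing $K$. Call such a $\sigma$ \textit{close} if $|\sigma(J_1-J_2)|_v\le\eta$. We shall define $\theta\ll_v\eta^{1/q^3}$ and singular moduli $J_i'$ with orders $\Oc_i'\supset\Oc_i$. Put $X'=X(\Oc_1'\cap\Oc_2')\le X^2$. We shall attach to each close $\sigma$ an admissible pair, in such a way that:
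\begin{itemize}
\item[(i)] the data $(R,n_1,n_2,b)$ take $O_v(1)$ values, all with $Y\ll_vX'$;
\item[(ii)] the orbit of the pair determines $(\sigma J_1',\sigma J_2')$ up to $O_v(1)$ choices.
\end{itemize}
Granting this, Lemma \ref{count} gives $\theta\gg_vX^{-2}$ as soon as some $\sigma$ is close, which proves (1). By Lemmas \ref{mertens} and \ref{hom}, the pair $(J_1',J_2')$ has $\gg_\varepsilon X'^{\,1-\varepsilon}$ conjugates over $K$. Only $\ll_{v,\varepsilon}\theta^{1/2}X'^{\,1+\varepsilon}$ of them come from a close $\sigma$, which proves (2).

\textit{The case $v=\infty$.} Take $J_i'=J_i$, and let $x_1,x_2$ be as in Lemma \ref{hom}. Let $\sigma$ be close. Then $\sigma J_i=j(\Lambda_i)$, where the $\Lambda_i$ arise from the $\af_i$ by multiplication by one id\`ele. This does not change $\hf$. By Lemma \ref{arch} there are bases $\omega_i,\omega_iz_i$ of $\Lambda_i$ with $z_1\in\Fc$ and $|z_1-z_2|\le\theta<1$, where $\theta\asymp\eta^{1/q^3}$.

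Let $u\in\End_k(K)$ send the basis of $\Lambda_2$ to that of $\Lambda_1$. Then $u=(\omega_1/\omega_2)(1+E)$, where $E$ has operator norm at most $\theta$. Put
$$\gamma_i=u\circ x_i\in\End_A(\Lambda_1)\cong M_2(A).$$
The map $\gamma_i$ multiplies absolute values by $|n_i|^{1/2}$, and $\gamma_1\gamma_2-\gamma_2\gamma_1$ has operator norm at most $\theta Y$. This gives the required upper bounds for $s_i$ and $\delta$. The element $\gamma_1^{-1}\gamma_2=x_2/x_1$ generates $K$, and $u\notin K$ because $J_1\ne J_2$. So the pair generates $B$ and is admissible.

The element $n_1$ generates the index ideal of $x_1\af_1$ in $\af_2$. It determines $n_2$ and $b$, since $\bar\gamma_1\gamma_2=n_1x_2/x_1$. Together with Lemma \ref{hom} this proves (i). The pair determines the action of $K$, hence $\Lambda_1$ and $\Lambda_2=x_1\gamma_1^{-1}\Lambda_1$ up to homothety. This proves (ii).

\textit{The case $v=(P)$.} We use the appendix, and write a tilde for reduction. Let
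$$r=\Big\lfloor\frac{\log\eta^{-1}}{(q+1)\deg P}\Big\rfloor\ge3,\qquad\theta=|P|_v^{r-2}.$$
Define $\af_i'\supset\af_i$ by replacing the component $\af_{i,v}$ by $\Oc_{K,v}\af_{i,v}$, and put $J_i'=j(\af_i')$. Let $x_1,x_2$ be as in Lemma \ref{hom} for $\af_1',\af_2'$.

Let $\sigma$ be close. Choose $(q+1)$-th roots $b_i$ of $\sigma J_i$ with $b_1\equiv b_2\bmod P^r$. The modules $\psi_i$ given by $t+b_i\tau+\tau^2$ have invariants $\sigma J_i$. Their common reduction is supersingular by Lemma \ref{near}. Take models $\psi_i'$ of the same shape for $\sigma J_i'$, and isogenies $\pi_i:\psi_i\to\psi_i'$ with $P$-primary kernels. The $\tilde\pi_i$ are monomials in $\tau$. So, for a suitable $m\in\mathbb Z$, the element $u=P^m\tilde\pi_1\tilde\pi_2^{-1}$ is a purely inseparable isogeny $\tilde\psi_2'\to\tilde\psi_1'$ of degree less than $|P|^2$. View $x_1,x_2$ as isogenies $\psi_1'\to\psi_2'$, and put
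$$\gamma_i=u\circ\tilde x_i\in R=\End(\tilde\psi_1').$$

Up to a factor in $k^\times$, the element $\tilde\pi_1^{-1}\gamma_i\tilde\pi_1$ is the reduction of an isogeny $\psi_1\to\psi_2$. By Lemma \ref{near}, $\gamma_i\notin K$ and $\gamma_i\in K_v^\times(1+P^{r-2}R_v)$. As $\gamma_1^{-1}\gamma_2=x_2/x_1$ generates $K$, we get $\delta\ne0$ and $|\delta|_v\le\theta^2|n_1n_2|_v$. The bounds at $\infty$ hold because $B_\infty$ is a division algebra. So the pair is admissible.

The element $n_1$ generates the index ideal of $x_1\af_1'$ in $\af_2'$, multiplied by $1$ or $P$. There are $O_v(1)$ choices for $\tilde\psi_1'$, $\tilde\psi_2'$ and $u$. This gives (i) as before. The normalizer of $R$ is finite modulo $k^\times$, so an orbit contains $O_v(1)$ pairs. The pair and $u$ determine $\tilde x_1,\tilde x_2$, hence the action of $K$ on both $\tilde\psi_i'$. Lemma \ref{lift} now gives (ii).

\textit{Distinct CM fields.} It remains to prove (1) in this case. For $v=\infty$, Lemma \ref{arch} gives $z_1,z_2\in\Fc$ with $j(z_i)=J_i$ and $|z_1-z_2|\ll\eta^{1/q^3}$. Since $y_i\in A+Az_i$, there are nonzero $a_i\in A$ with $a_iz_i\in\Oc_i$ and $|a_i|\le|a_iz_i|\le X$. The nonzero integral element $a_1a_2(z_1-z_2)$ has degree at most $4$, and its conjugates have absolute value at most $X^2$. Hence $|z_1-z_2|\ge X^{-8}$.

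For $v=(P)$, take $\psi_1\equiv\psi_2\bmod P^r$ as above. The reductions $\tilde y_1,\tilde y_2$ generate non-isomorphic quadratic fields. So they lie in $B$ and do not commute. The reduced norm $\delta\in A$ of their commutator satisfies $0<|\delta|\le X^4$. By Lemma \ref{rigid}, $(y_1y_2-y_2y_1)^2\equiv-\psi_{1,\delta}\bmod P^r$. Comparing constant terms gives $P^r\mid\delta$, so $r\deg P\le4g$.
\end{proof}

\section{Approximation of singular moduli}

Let $J$ be a singular modulus of size $q^g$ with CM field $K$. In this section $\alpha\in\kb$ is \textit{not} a singular modulus; in particular $\alpha\ne0$. Put $\F=\F_{q^2}$, $L=K\F(\alpha)$ and $d=[L:k]$.

Places $w$ of $L$ are identified with valuations onto $\mathbb Z$, and all degrees are taken over $\fq$. For a finite extension $E/k$, let $\kappa(E)$ be the degree of a canonical divisor of $E$ divided by $[E:k]$. Put $\kappa=\max(0,\kappa(L))$ and $\deg S=\sum_{v\in S}\deg v$. We prove:

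\begin{prop}\label{approx}
Let $\Wc$ be a set of places of $L$ above $S$. For each $w\in\Wc$ let $J_w\in L_w$ be a conjugate of $J$ over $K$. Then
$$\frac1d\sum_{w\in\Wc}w(J_w-\alpha)\deg w\ll(g+1)\big(h(\alpha)+\kappa+\deg S\big).$$
\end{prop}

Write $n_w=w(J_w-\alpha)$, $M=d(h(\alpha)+\kappa+\deg S)$ and $w^-(x)=\max(0,-w(x))$. Since $\sum_w|w(\alpha)|\deg w=2dh(\alpha)$, we may discard the places with $n_w\le|w(\alpha)|$. Thus $n_w>0$ and $w(J_w)=w(\alpha)$ for $w\in\Wc$.

If $L/K$ is inseparable, it suffices to differentiate, as in Osgood's method \cite{osg}. In that case $K\subset L^p$, where $p$ is the characteristic, so $\alpha\notin L^p$. On the other hand $J_w$ is separable over $K$, so $J_w\in K(J_w^p)\subset L_w^p$. Hence the nonzero differential $\mathrm d\alpha$ has order at least $n_w-1$ at $w\in\Wc$. It has order at least $-2w^-(\alpha)$ at every place, and its divisor has degree at most $d\kappa$. This gives $\sum n_w\deg w\ll M$.

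From now on $L/K$ is separable. Put $s=t$ if $K/k$ is separable and $s=\sqrt t$ otherwise, so that $L/\fq(s)$ is separable. Let $\delta_w$ be its different exponent at $w$. Let $e_w$ be the ramification index of $w$ over $k$ if $w$ lies above $S$, and $e_w=0$ otherwise. Put
$$\mu_w=|w(\alpha)|+\delta_w+e_w.$$
Then $w^-(t)\le\mu_w$, and $\sum_w\mu_w\deg w\ll M$ by the Riemann--Hurwitz formula. Below, $C$ denotes constants depending only on $q$.

\head{Frobenius twists}

Write the order of $J$ as $A+Ay_0$, with $|y_0|=q^g$ and $y_0^2-b(t)y_0+c(t)=0$. Here $\deg b\le g$ and $\deg c=2g$. Let $\Ac=\F[T,y]$ be a copy of the ring $\F[t,y_0]\subset L$. It is free over $\F[T]$ of rank $\nu\le2$, with basis $1$ if $K=\F(t)$ and basis $1,y$ otherwise.

For every field $E\supset\F$ the ring $\Ac_E=\Ac\otimes_\F E$ is a domain, because $\F$ is the full constant field of $K\F$. The \textit{degree} of $x\in\Ac_E$ is the largest degree in $T$ of its coordinates. Thus $\deg xx'\le\deg x+\deg x'+2g$. For $E=L$ or $L_w$, let $w(x)$ be the least valuation of a coefficient of $x$. This is a valuation on $\Ac_E$, since the corresponding ring over the residue field is a domain. For vectors and matrices we take the minimum over the entries.

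Let $x^{(i)}$ be the result of raising all coefficients to the power $q^i$. This is a ring homomorphism on $E[T]$ for all $i$, and on $\Ac_E$ for even $i$. Put $D_0=\lceil3g\rceil+1$. Let $Q=q^N$ be the least even power of $q$ exceeding $24D_0$, so that $Q\ll g+1$. Define a ring homomorphism
$$\Ac_E\to E,\qquad\ev x=x^{(N)}\big|_{T=t,\ y=y_0}.$$

\begin{lem}\label{indep}
Let $x\in\Ac_{L_w}$ have degree at most $5D_0$. Then $w(\ev x)\ge Q(w(x)-\mu_w)$. If $w$ lies above $S$, then also $w(\ev x)\le Q(w(x)+3\mu_w)$.
\end{lem}

\begin{proof}
The lower bound follows from $w(y_0)\ge-g\,w^-(t)$. For the upper bound we first show that
\begin{equation}\label{taylor}
w(\xi)\le Q\big(\min_iw(a_i)+2\delta_w+1\big)\qquad\text{for }\xi=\sum_{0\le i<Q}a_i^Qs^i,\quad a_i\in L_w.
\end{equation}
If $w(s)<0$, we divide $\xi$ by $s^{Q-1}$ and replace $s$ by $1/s$. So we may assume that $s$ lies in the valuation ring $\Oc_w$. View the elements of $L_w$ as Laurent series in a uniformizer $\pi$. Then $s'=\mathrm ds/\mathrm d\pi$ has valuation $\delta_w$.

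Substitute $\pi(1+s'\epsilon)$ for $\pi$, where $\epsilon$ is a variable. Then $\xi$ becomes a series in $\pi^{w(\xi)}\Oc_w[[\epsilon]]$, and $s$ becomes $s+\eta$ with $\eta\in\pi s'^2(\epsilon+\epsilon^2\Oc_w[[\epsilon]])$. Expand the image of $\xi$ in powers of $\eta$. The coefficient of $\eta^i$ has valuation at least $w(\xi)-i(2\delta_w+1)$. Modulo $\eta^Q$ the expansion equals $\sum a_i^Q(s+\eta)^i$, which has a coefficient of valuation $Q\min_iw(a_i)$. This proves \eqref{taylor}.

As $t\in\{s,s^2\}$, we get $w(\ev x)\le Q(w(x)+2\mu_w)$ for every $x\in L_w[T]$ of degree less than $Q/2$. This settles the case $\nu=1$. If $\nu=2$, apply it to the norm $x\bar x$, where $\bar y=b(T)-y$. The norm has degree at most $10D_0+2g<Q/2$ and valuation $2w(x)$. Since $w(\ev{\bar x})\ge Q(w(x)-\mu_w)$, the result follows.
\end{proof}

\head{$t$-motives}

For $x\in E^\times$, the module $\phi^x_t=t+\tau+x^{-1}\tau^2$ has $j$-invariant $x$. Its motive is $E\{\tau\}$, with $T$ acting as right multiplication by $\phi_t^x$. It is free over $E[T]$ with basis $\mathbf m=(1,\tau)^\top$, and
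$$\tau\mathbf m=\Phi_x\mathbf m,\qquad\Phi_x=\begin{pmatrix}0&1\\x(T-t)&-x\end{pmatrix}.$$
Endomorphisms of $\phi^x$ act by right multiplication. They correspond bijectively to the matrices $U\in M_2(E[T])$ with $U^{(1)}\Phi_x=\Phi_xU$ \cite{and}. Put $\Psi_x=\Phi_x^{(1)}\Phi_x$.

\begin{lem}\label{nonzero}
For every nonzero column $z\in\Ac_L^2$ we have $\det(z^{(2)},\Psi_\alpha z)\ne0$.
\end{lem}

\begin{proof}
We work over $E=\kb$ and drop the index $\alpha$. Let
$$\mathcal E=\{V\in M_2(E(T)):V^{(2)}\Psi=\Psi V\}.$$
We first show that $\mathcal E$ consists of scalars. The map $V\mapsto\Phi^{-1}V^{(1)}\Phi$ is an involution of $\mathcal E$, semilinear for $\F/\fq$. So its fixed points span $\mathcal E$. Let $V$ be fixed, with monic least common denominator $a\in E[T]$. Then $a$ and $a^{(1)}$ have the same order at every point other than $T=t$. A root $\xi\notin\overline{\F}_q$ of $a$ would give infinitely many roots $\xi^{q^i}$, with $i\to+\infty$ or $i\to-\infty$. Hence all roots lie in $\overline\F_q$, and $a=a^{(1)}$. So $aV$ is an endomorphism of $\phi^\alpha$. It is scalar because $\phi^\alpha$ has no CM.

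Suppose that the line $\mathcal L$ spanned by $z$ satisfies $\mathcal L^{(2)}=\Psi\mathcal L$. If $\mathcal L$ is not defined over $E(T)$, then $\nu=2$ and there is a unique $V\in M_2(E(T))$ with $Vz=yz$. It is not scalar, and it lies in $\mathcal E$ by uniqueness. So $\mathcal L$ is defined over $E(T)$.

The line $\mathcal L'=\Phi^{-1}\mathcal L^{(1)}$ satisfies the same equation. If $\mathcal L'\ne\mathcal L$, then the projection onto $\mathcal L$ along $\mathcal L'$ is a non-scalar element of $\mathcal E$. So $\mathcal L^{(1)}=\Phi\mathcal L$. This forces $\mathcal L$ to be spanned by a vector $(1,f)^\top$ with $ff^{(1)}+\alpha f=\alpha(T-t)$. The left side has degree at least $2$ or at most $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
\textit{Step 1: eigenvectors.} Let $w\in\Wc$. The endomorphism of $\phi^{J_w}$ with constant term $y_0$ is defined over $L_w$, since its coefficients are determined recursively from $y_0$. It has degree $2g$ in $\tau$, so its matrix $U_w$ has entries of degree at most $g+1$. This matrix is not scalar, and has trace $b(T)$ and determinant $c(T)$. Put
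$$\mathbf u_x=\Phi_x^{(N-1)}\cdots\Phi_x^{(1)}\begin{pmatrix}1\\-x\end{pmatrix}\Big|_{T=t}.$$
The vector $(1,-J_w)^\top$ spans the image of $\Phi_{J_w}|_{T=t}$, so it is an eigenvector of $U_w^{(1)}|_{T=t}$. Hence $\mathbf u_{J_w}$ is an eigenvector of $\ev{U_w}$. Replacing $U_w$ by $b(T)-U_w$ if necessary, we may assume that the eigenvalue is $y_0$.

The matrix $U_w-y$ has rank one. Let $r_w$ be a nonzero row of it, scaled by an element of $L_w^\times$ so that $w(r_w)=0$. Then $\ev{r_w}\mathbf u_{J_w}=0$.

We have $w(\mathbf u_\alpha)\ge-CQ\mu_w$ at every place. For $w\in\Wc$ we have
\begin{equation}\label{uest}
|w(\mathbf u_{J_w})|\le CQ\mu_w,\qquad w(\mathbf u_{J_w}-\mathbf u_\alpha)\ge n_w-CQ\mu_w.
\end{equation}
Indeed, for $i\ge1$ the matrix $\Phi_{J_w}^{(i)}|_{T=t}$ and its inverse have valuation at least $-Cq^i\mu_w$. For the inverse we use $w(t-t^{q^i})\le e_w$, which holds because $t-t^{q^i}$ is squarefree.

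The linear forms $\ev{r_w}$ and $\det(\,\cdot\,,\mathbf u_{J_w})$ are proportional. By Lemma \ref{indep} and \eqref{uest}, their ratio has valuation $O(Q\mu_w)$. Let $z\in\Ac_L^2$ have entries of degree less than $4D_0$. Then $r_wz$ has degree less than $5D_0$, so Lemma \ref{indep} gives
\begin{equation}\label{key}
w\big(\det(\ev z,\mathbf u_{J_w})\big)=Q\,w(r_wz)+O(Q\mu_w).
\end{equation}

\textit{Step 2: an auxiliary vector.} Put
$$\lambda=q^2+1,\qquad c_w=\lfloor n_w/(\lambda Q)\rfloor,\qquad\Gamma=\sum_{w\in\Wc}c_w\deg w,$$
and $c_w=0$ for $w\notin\Wc$. Since $\sum n_w\deg w\le\lambda Q(\Gamma+M)$, it suffices to prove that $\Gamma\ll M$.

Let $\beta$ be the least positive integer with $2\beta d>\frac54\Gamma+\kappa d$, and put $\beta_w=\beta w^-(t)$. Then $\sum_w\beta_w\deg w=\beta d\le\frac58\Gamma+M$. So it suffices to prove that
\begin{equation}\label{goal}
\Gamma\le\beta d+CM.
\end{equation}
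Consider the $z\in\Ac_L^2$ with entries of degree less than $4D_0$ and with $w(z)\ge-\beta_w$ for all $w$. By Riemann--Roch they form an $\fq$-space of dimension at least $8\nu D_0(\beta d-\kappa d/2)>5\nu D_0\Gamma$. The conditions
$$w(r_wz)\ge c_w-\beta_w\qquad(w\in\Wc)$$
amount to at most $5\nu D_0\Gamma$ linear equations over $\fq$. Fix a nonzero solution $z$.

\textit{Step 3: the product formula.} Let $\zeta=\det(\ev z,\mathbf u_\alpha)\in L$. By \eqref{uest}, for $w\in\Wc$,
\begin{equation}\label{err}
w\big(\zeta-\det(\ev z,\mathbf u_{J_w})\big)\ge Q(\lambda c_w-\beta_w-C\mu_w).
\end{equation}
With \eqref{key} this gives $w(\zeta)\ge Q(c_w-\beta_w-C\mu_w)$. The same bound holds trivially for $w\notin\Wc$. If $\zeta\ne0$, the product formula yields \eqref{goal}.

If $\zeta=0$, then \eqref{key} and \eqref{err} give the stronger estimate
$$w(r_wz)\ge\lambda c_w-\beta_w-C\mu_w\qquad(w\in\Wc).$$
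Over the fraction field of $\Ac_{L_w}$, write $z=z'+z''$ with $r_wz'=0$ and $w(z'')=w(r_wz)$. This is possible because $w(r_w)=0$. Both $z'$ and $z''$ have valuation at least $-\beta_w$. The vectors $z'^{(2)}$ and $\Psi_{J_w}z'$ lie in the kernel of $U_w^{(2)}-y$, which is a line. Therefore $\xi=\det(z^{(2)},\Psi_\alpha z)$ equals
$$\det\big(z^{(2)},(\Psi_\alpha-\Psi_{J_w})z\big)+\det\big(z''^{(2)},\Psi_{J_w}z\big)+\det\big(z'^{(2)},\Psi_{J_w}z''\big).$$
Each term has valuation at least $\lambda(c_w-\beta_w)-C\mu_w$. This lower bound for $w(\xi)$ is again trivial for $w\notin\Wc$. By Lemma \ref{nonzero}, $\xi\in\Ac_L$ has a nonzero coefficient. The product formula for that coefficient yields \eqref{goal}.
\end{proof}

\section{Bounding $h_S(J-\alpha)$}

Let $J$ be a singular modulus of size $X=q^g$, with order $\Oc$ of conductor $f$ in $K$. Let $\alpha\in\kb\setminus\{J\}$ be arbitrary. Put
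$$L=K\F(\alpha),\quad H=K\F(J),\quad L_0=H\cap L,\quad d'=[L:L_0],\quad m=[L(J):L].$$
Since $H/K\F$ is Galois, $m=[H:L_0]$. Hence
\begin{equation}\label{ratio}
\frac m{d'}=\frac{[H:k]}{[L:k]}\ge\frac{n}{4[k(\alpha):k]}.
\end{equation}

\head{Upper bound on $h_S(J-\alpha)$}

\begin{prop}\label{upper}
Let $\varepsilon_1>0$, and let $g$ be large in terms of $q$, $S$ and $\varepsilon_1$.
\begin{enumerate}
\item If $\alpha$ is not a singular modulus, then $h_S(J-\alpha)\le\varepsilon_1g+O\big(\frac gm(g+d'h(\alpha))\big)$.
\item If $\alpha$ is a singular modulus of size at most $X^2$, then $h_S(J-\alpha)\le\varepsilon_1g+O_S(g/m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J_1,\dots,J_m$ be the conjugates of $J$ over $L$, and fix $v\in S$. Each of the functions
$$x_i(\sigma)=\log^+|\sigma(J_i-\alpha)|_v^{-1}$$
on $G$ has integral $h_v(J-\alpha)$. Let $x_v^*(\sigma)$ be $\max_ix_i(\sigma)$ if only one index attains the maximum, and $0$ otherwise. Put $\varepsilon_2=\varepsilon_1/(2\#S)$, and let $I(\sigma)$ be the number of $i$ with $x_i(\sigma)>\varepsilon_2g$.

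For $i\ne j$ we have $\min(x_i,x_j)\le\log^+|\sigma(J_i-J_j)|_v^{-1}$. By Proposition \ref{pair}(1), every $x_i$ other than a strict maximum is $O_v(g)$. By Proposition \ref{pair}(2) with $\eta=X^{-\varepsilon_2}$, we have $\int I(I-1)\le m^2/g^2$ for large $g$. Cauchy--Schwarz then gives $\int I\le1+m/g$. Now integrate the inequality $\sum_ix_i\le m\varepsilon_2g+O_v(gI)+x_v^*$ and sum over $v$. For large $g$ we obtain
\begin{equation}\label{avg}
h_S(J-\alpha)\le\varepsilon_1g+O_S(g/m)+\frac1m\sum_{v\in S}\int_Gx_v^*.
\end{equation}
In case (2) we have $x_v^*\ll_vg$ by Proposition \ref{pair}(1), and we are done.

In case (1), $x_v^*(\sigma)$ depends only on the place $w\mid v$ of $L$ induced by $\sigma$. A given $w$ occurs with probability $[L_w:k_v]/[L:k]$. If $x_v^*(\sigma)>0$, then one root $J_w$ of the separable minimal polynomial of $J$ over $L$ is strictly closest to $\alpha$ at $w$. It is fixed by the local Galois group, so $J_w\in L_w$. By Proposition \ref{approx},
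$$\sum_{v\in S}\int_Gx_v^*=\frac1{[L:k]}\sum_ww(J_w-\alpha)\deg w\ll g\,(h(\alpha)+\kappa+\deg S).$$

It remains to bound $\kappa$. The quantity $\kappa(E)$ is unchanged by constant field extensions and does not decrease in separable extensions. So the conductor-discriminant formula gives
$$\kappa(L_0)\le\kappa(H)\le\kappa(K)+\deg f\le g+O(1).$$
Castelnuovo's inequality \cite[Theorem 3.11.3]{sti} states that the compositum of two subfields of genera $g_1,g_2$ and indices $d_1,d_2$ has genus at most $d_1g_1+d_2g_2+(d_1-1)(d_2-1)$. Let $\F'$ be the constant field of $L$. Applying the inequality to $L_0\F'$ and $\F'(\alpha)$ gives
$$\kappa(L)\le\kappa(L_0)+2d'h(\alpha).$$
This also holds, trivially, when $\alpha$ is constant. Substituting in \eqref{avg} proves (1), because for large $g$ the terms depending on $S$ are at most $g^2/m$.
\end{proof}

\head{Lower bound on $h(J-\alpha)$}

\begin{lem}\label{lower}
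If $m\ge2$ and $g$ is large in terms of $q$, then $h(J-\alpha)\gg g+h(\alpha)$.
\end{lem}

\begin{proof}
Let $J'\ne J$ be a conjugate of $J$ over $L$. By Proposition \ref{height}, $2h(J-\alpha)\ge h(J-J')\gg g$, and $h(\alpha)\le h(J-\alpha)+O(g)$.
\end{proof}

\head{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{quant}]
By Lemma \ref{mertens}, $\log n=(1+o(1))g$, so we may assume that $g$ is large. Let $\varepsilon_1$ be a sufficiently small multiple of $\varepsilon$.

\textit{Case 1: $\alpha$ is not a singular modulus.} By \eqref{ratio} and the hypothesis, $m/d'\ge g/(8c\varepsilon)$. In particular $m\ge2$. Proposition \ref{upper}(1) and Lemma \ref{lower} give
$$h_S(J-\alpha)\ll(\varepsilon_1+gd'/m)\,h(J-\alpha)\ll(\varepsilon_1+c\varepsilon)\,h(J-\alpha).$$
The implied constant depends only on $q$, so a small $c=c(q)$ gives the claim.

In the remaining cases $\alpha$ is a singular modulus, with CM field $K'$. By symmetry we may assume that its size is at most $X$.

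\textit{Case 2: $K'=K$.} Apply both parts of Proposition \ref{pair}, with $\eta=X^{-\varepsilon_1/\#S}$. We get $h_S(J-\alpha)\le\varepsilon_1g+1$ for large $g$. On the other hand $h(J-\alpha)\gg g$ by Proposition \ref{height}.

\textit{Case 3: $K'\ne K$.} By Proposition \ref{upper}(2) and Lemma \ref{lower}, it suffices to show that $m$ tends effectively to infinity with $g$. If $\alpha$ has size at most $X^{1/2}$, this follows from \eqref{ratio} and Lemma \ref{mertens}. Otherwise each size is at most the square of the other, so we are free to exchange $J$ and $\alpha$. As $k$ has at most one inseparable quadratic extension, we may then assume that $K/k$ is separable.

The extension $LK'/K'$ is abelian, so commutators in $G'=\Aut(\kb/K')$ fix $L$. The group $G'$ contains an element $\iota$ which is nontrivial on $K$. It also contains $\sigma^2$ for every $\sigma\in\Aut(\kb/K)$. The commutator $\sigma^2\iota\sigma^{-2}\iota^{-1}$ acts on $K(J)$ as $\sigma^4$. So $m$ is at least the number of fourth powers in $\Pic(\Oc)$.

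For each prime $\ell\nmid f$ with $|\ell|<X^{1/4}$ that splits in $K$, choose a prime $\lf$ of $\Oc$ above it. The classes of the ideals $\lf^4$ are distinct. Indeed, if $\lf_1^4\,\overline{\lf}_2^{\,4}=x\Oc$, then $|x|<X$. Hence $x\in A$, the ideal is stable under conjugation, and $\ell_1=\ell_2$. Finally, $g_K\le g+O(1)$, and only $O(g)$ primes ramify or divide $f$. So by Weil's bound the number of such $\ell$ tends effectively to infinity with $g$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{diff}]
Apply Theorem \ref{quant} with $\varepsilon=1/2$, and put $c_q=c/2$. We get $h_S(J-\alpha)<h(J-\alpha)$, so $h_v(J-\alpha)>0$ for some $v\notin S$. This proves Theorem \ref{main}. It also shows that two singular moduli which differ by an $S$-unit both have degree less than $n_0$. By Lemma \ref{mertens} their sizes are effectively bounded, so there are finitely many of them.
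\end{proof}

\begin{cor}
Let $J$ be as in Theorem \ref{main}. Then $F(J)$ is not an $S$-unit for any non-constant $F\in A[T]$ of degree at most $c_q\,n/\log n$.
\end{cor}

\begin{proof}
Let $\alpha$ be a root of $F$. Since $J$ is integral, Gauss's lemma gives $|\sigma F(J)|_v\le|\sigma(J-\alpha)|_v$ for all $\sigma\in G$ and all finite $v$. So $F(J)$ has a zero outside $S$.
\end{proof}

\begin{appendices}
\section{More on reduction}

Let $v=(P)$ be a finite place. In this appendix $|\cdot|$ denotes $|\cdot|_v$. Let $\mathfrak o$ be the valuation ring of $\C_v$ and $\mf$ its maximal ideal. We view the residue field $\overline\F_q$ as a subring of $\mathfrak o$. All modules have the form $\psi_t=t+b\tau+\tau^2$ with $b\in\mathfrak o$, and a CM field acts through constant terms.

We use the following standard facts \cite{gek83,pap}. Isogenies between such modules have coefficients in $\mathfrak o$, and reduction preserves their degrees. The algebra $\End(\tilde\psi)\otimes k$ is a quadratic field unless $\tilde\psi$ is supersingular. There are finitely many supersingular $\tilde\psi$. For each of them, $\tilde\psi_P$ is a constant multiple of $\tau^{2\deg P}$, and $R=\End(\tilde\psi)$ is a maximal order in the quaternion algebra $B$ ramified at $v$ and $\infty$.

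Note that $|\psi_P(z)-Pz|\le|z|^q$ for $z\in\mathfrak o$. Hence $\psi_{P^i}\to0$ uniformly on each disc $|z|\le\epsilon<1$. It also follows that, for every prime $\ell$, the nonzero points of $\psi[\ell]$ have absolute value at least $|P|$.

The first lemma is Drinfeld's rigidity lemma.

\begin{lem}\label{rigid}
For $r\ge1$, the reduction map $\End(\psi\bmod P^r)\to\End(\tilde\psi)$ is injective.
\end{lem}

\begin{proof}
If $u$ is in the kernel, then $u\psi_{P^i}\equiv\psi_{P^i}u\equiv0\bmod P^r$ for large $i$. The leading coefficient of $\psi_{P^i}$ is a unit, so $u\equiv0$.
\end{proof}

\begin{lem}\label{near}
Let $\psi_1,\psi_2$ be non-isomorphic modules with the same CM field $K$, congruent modulo $P^r$ with $r\ge3$. Then their common reduction $\tilde\psi$ is supersingular. Embed $K$ in $B$ by means of $\psi_1$. Then every isogeny $\gamma:\psi_1\to\psi_2$ satisfies
$$\tilde\gamma\notin K\qquad\text{and}\qquad\tilde\gamma\in K_v^\times(1+P^{r-2}R_v).$$
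\end{lem}

\begin{proof}
Suppose that $\tilde\gamma\in K$ for some $\gamma$. After composing with an endomorphism of $\psi_1$, we have $\tilde\gamma=\tilde\psi_a$ with $0\ne a\in A$. Choose such a $\gamma$ with $\deg a$ minimal. As $\gamma$ is not an isomorphism, $a$ has a prime factor $\ell$. By Lemma \ref{rigid}, $\gamma\equiv\psi_{1,a}\bmod P^r$. So for $z\in\psi_1[\ell]$ the point $\gamma(z)\in\psi_2[\ell]$ has absolute value at most $|P|^r$, and is therefore $0$. Thus $\gamma$ factors through $\psi_{1,\ell}$, contradicting minimality. This proves that $\tilde\gamma\notin K$, and hence that $\tilde\psi$ is supersingular.

For the last assertion we use the universal cover of a formal module (cf.\ \cite{sw}), which is explicit here. An element $\beta\in R$ acts on $\mf$ as an additive polynomial $[\beta]$, and $[P]$ is bijective. The action extends to $B_v$ by continuity. The order of vanishing in $\tau$ is a valuation on $B$ above $v$, so
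\begin{equation}\label{scale}
|[\beta]x|=|x|^{1/|\nrd\beta|}\qquad(\beta\in B_v^\times,\ x\in\mf).
\end{equation}
Let $\psi$ be $\psi_1$ or $\psi_2$. All coefficients of all $\psi_a-\tilde\psi_a$ are bounded by some $\epsilon<1$. So the limit
$$\rho(x)=\lim_{i\to\infty}\psi_{P^i}([P]^{-i}x)\qquad(x\in\mf)$$
exists, is additive in $x$, and satisfies $|\rho(x)-x|\le\epsilon$. The map $x\mapsto(\rho([P]^{-i}x))_{i\ge0}$ is a bijection from $\mf$ onto the sequences $(z_i)$ in $\mf$ with $\psi_P(z_{i+1})=z_i$. Its inverse is $(z_i)\mapsto\lim[P]^iz_i$.

Write $\rho_1,\rho_2$ for the two maps so obtained. Then $\rho_1\equiv\rho_2\bmod P^r$. Since $\gamma-\tilde\gamma$ has coefficients in $\mf$, we have $\gamma\circ\rho_1=\rho_2\circ[\tilde\gamma]$, and likewise for endomorphisms. Hence $T_i=\ker\rho_i$ is the Tate module of $\psi_i$, free of rank $2$ over $A_v$. Moreover $T_1$ spans a line over $K_v$, and $[\tilde\gamma]T_1\subset T_2$.

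We claim that there are nonzero $x_i\in T_i$ with
\begin{equation}\label{close}
|x_1-x_2|\le|[P]^{r-2}x_1|=|[P]^{r-2}x_2|.
\end{equation}
Choose primitive vectors $x\in T_1$ and $x_2\in T_2$. The claim is symmetric, so we may assume $|x|\le|x_2|$. Put $\xi_i=\rho_1([P]^{-i}x)$. Then $\xi_1$ is a nonzero point of $\psi_1[P]$, so $|\xi_1|\ge|P|$. Put $z_0=\rho_1(x_2)$, so that $|z_0|\le|P|^r$.

The polynomial $\psi_{1,P}$ maps a closed disc about $0$ onto a closed disc about $0$, whose radius is at least $|P|$ times as large. We can therefore choose successive preimages $z_i$ of $z_0$ with $|z_i|\le|P|^{r-i}$ for $i\le r-1$. Then $|z_{r-1}|\le|\xi_1|$. Since $\psi_{1,P}(\xi_{i+1})=\xi_i$, we can continue with $|z_{r-2+i}|\le|\xi_i|$ for all $i\ge1$. The element $z=\lim[P]^iz_i$ satisfies $\rho_1(z)=z_0$ and
$$|z|\le|[P]^{r-2}x|\le|[P]^{r-2}x_2|<|x_2|.$$
So $x_1=x_2-z$ lies in $T_1$ and satisfies \eqref{close}.

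Finally, $x_2=[\tilde\gamma\beta]x_1$ for some $\beta\in K_v^\times$. By \eqref{scale} and \eqref{close}, $\tilde\gamma\beta\in1+P^{r-2}R_v$. This subgroup is normal in $B_v^\times$, which completes the proof.
\end{proof}

\begin{lem}\label{lift}
Let $\psi_1,\psi_2$ have CM by orders of $K$ that are maximal at $P$. Suppose that they have the same supersingular reduction and induce the same embedding $K\to B$. Then $\psi_1\cong\psi_2$.
\end{lem}

\begin{proof}
The reduction of an isogeny $\gamma:\psi_1\to\psi_2$ commutes with $K$, so it lies in $K$. As above, choose $\gamma$ with $\tilde\gamma=\tilde\psi_a$, where $a$ is monic of minimal degree. Reduction is injective on $\ell$-torsion for $\ell\ne P$, so minimality forces $a=P^i$. Then $\ker\gamma$ is $P$-primary and has the same order as $\psi_1[P^i]$. Both groups are $\Oc_{K,v}$-submodules of $\psi_1[P^\infty]\cong K_v/\Oc_{K,v}$. Since $\Oc_{K,v}$ is a discrete valuation ring, they are equal. So $\gamma$ is $\psi_{1,P^i}$ followed by an isomorphism.
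\end{proof}
\end{appendices}

\end{document}
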